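\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On prime divisors of Bell numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\varepsilon>0$ and all large $N$, more than $N^{2/3-\varepsilon}$ of the first $N$ Bell numbers
are multiplicatively independent. In particular, the product of the first $N$ Bell numbers has more than
$N^{2/3-\varepsilon}$ distinct prime factors. We deduce this from a theorem, with best possible exponent,
on rational numbers close to the values of a meromorphic function.
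\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $B_n$ for the $n$-th Bell number, the number of partitions of a set with $n$ elements, so that
\begin{equation}\label{eqegf}
\sum_{n=0}^\infty B_n\frac{s^n}{n!}=\exp(e^s-1).
\end{equation}
For an integer $m>1$, let $\omega(m)$ be the number of primes dividing $m$ and let $P(m)$ be the largest of them.
The \emph{rank} of a finite family of positive rationals is the rank of the multiplicative group
which they generate. It is natural to expect that nearly every Bell number has a prime factor
dividing none of its predecessors, but little has been proved in this direction.

Modulo a prime $p$, the Bell numbers have a period dividing $(p^p-1)/(p-1)$ (see Williams \cite{Wil}),
and Layman \cite{Lay} showed that they contain $p-1$ consecutive zeros.
Thus $p$ divides some $B_n$ with $n\leq p^p$, which gives
\[
\omega(B_1B_2\cdots B_N)\gg\frac{\log N}{(\log\log N)^2}.
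\]
Later Shparlinski \cite{Shp} studied the distribution of the residues $B_n \bmod p$ more closely.
We know of no lower bound in the literature for $\omega(B_1\cdots B_N)$ which exceeds a power of $\log N$.

The same question has been studied for other combinatorial sequences.
Schinzel and Wirsing \cite{SW} proved that the first $N$ values of the partition function have rank $\gg\log N$.
Luca \cite{Luc} found $\gg\log N$ primes dividing the first $N$ terms of non-degenerate solutions of
second order linear recurrences with polynomial coefficients.
The Bell numbers satisfy no such recurrence of any order (see Klazar \cite{Kla}).

In this paper we show that both the rank and the number of prime divisors of $B_1,\ldots,B_N$
grow at least like a power of $N$. We do not reach the expected lower bound of order $N$.
Below, $C_i(\ldots)$ stands for a positive constant which depends on the listed quantities alone.

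\begin{thm}\label{th11}
If $\varepsilon>0$ and $N>C_1(\varepsilon)$, then the rank of $B_1, B_2, \ldots, B_N$
exceeds $N^{2/3-\varepsilon}$.
\end{thm}

The rank is at most the number of primes involved, and this number is less than the largest of these primes.
Hence we obtain the following.

\begin{cor}\label{cor12}
If $\varepsilon>0$ and $N>C_1(\varepsilon)$, then $\omega(B_1B_2\cdots B_N)>N^{2/3-\varepsilon}$.
In particular, $P(B_n)>n^{2/3-\varepsilon}$ for infinitely many $n$.
\end{cor}

No congruence for Bell numbers enters the proof. We call a meromorphic function $F$ on $\mathbb{C}$
\emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] $F(x)$ is real and positive for all large real $x$.
\item[(ii)] $F$ has at least one zero or pole.
\item[(iii)] For each $\vartheta\in(0,\pi)$ there is $R\geq 1$ such that, in the region
$\abs{z}\geq R$, $\abs{\arg z}\leq\vartheta$, the function $F$ has no zero or pole and $\abs{F'(z)/F(z)}\leq\abs{z}^R$.
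\end{enumerate}

\begin{thm}\label{th13}
Let $F$ be admissible. Let $u_1, u_2, \ldots$ be positive rationals such that
the numerator and the denominator of $u_n$ are at most $\exp(n^{O(1)})$ and
\begin{equation}\label{eqapp}
u_n=F(n)\left(1+O\left(\exp(-n^{2/3})\right)\right)
\end{equation}
as $n\to\infty$. Then, for every $\varepsilon>0$ and all sufficiently large $N$,
the rank of $u_1, \ldots, u_N$ exceeds $N^{2/3-\varepsilon}$.
\end{thm}

\begin{rem}\label{rem14}
The example $F(z)=2^z$ shows that (ii) cannot be dropped.
The exponent in Theorem \ref{th13} is best possible: for every admissible $F$ there is a sequence
satisfying the hypotheses whose first $N$ terms have rank at most $2N^{2/3}+2$.
We construct it in Section \ref{Pr13}.
\end{rem}

Our argument starts from two known devices. The first is that numbers composed of few primes
satisfy a multiplicative relation whose exponents are bounded by Siegel's lemma, whatever the primes are.
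Yamada \cite[Lemma 4.1]{Ymd} used this for numbers of the form $(m^l-1)/(m-1)$.
The second is to test a multiplicative relation against an asymptotic formula, as in \cite{SW}.

However, a single relation among a power of $N$ terms cannot be refuted from \eqref{eqapp} by any
estimate known to us. We therefore ask for one set of exponents $g_{a,h}$ such that
\begin{equation}\label{eqrel}
\prod_{(a,h)}u_{ax+h}^{\,g_{a,h}}=1
\end{equation}
holds for many consecutive integers $x$. The function $\sum g_{a,h}\log F(ax+h)$ then nearly vanishes
at all these integers, and so it is very small on a large disc.
The following theorem says that this is impossible when the progressions $ax+h$ are suitably chosen.

\begin{thm}\label{th0}
Let $F$ be admissible, $f=F'/F$, $0<\delta<1$ and $\lambda\geq 1$.
For every integer $A>C_2(F,\delta,\lambda)$ there is a set $J$ of at least $C_3(F,\delta)A^{4-\delta}$
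pairs of integers $(a,h)$, with $A\leq a\leq 2A$ and $A^3<h\leq 2A^3$, which has the following property.
If $g_{a,h}$, $(a,h)\in J$, are integers, not all zero, of absolute value at most $A^\lambda$, then
\begin{equation}\label{eq0}
\max_{x\in\mathbb{C},\ \abs{x}\leq A^2/200}\ \Biggl\lvert\sum_{(a,h)\in J}g_{a,h}\,a f(ax+h)\Biggr\rvert
\geq\exp\left(-A^{2-\delta/5}\right).
\end{equation}
\end{thm}

We choose $J$ in Section \ref{sep} and prove \eqref{eq0} in Section \ref{main},
by carrying the smallness of the sum from the disc to one of its rightmost poles,
where the residue is a nonzero integer. Since the poles lie in a thin sector,
the loss is only about the square root of the ratio of the scales involved.
A square root of the same kind appears in the work of Borwein, Erd\'elyi and K\'os \cite{BEK}
on polynomials with bounded coefficients.
Theorem \ref{th13} is deduced in Section \ref{Pr13}.
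In Section \ref{Pr11} we interpolate the Bell numbers by an admissible function and obtain Theorem \ref{th11}.

\section{Preliminary lemmas}\label{lemmas}

We need four lemmas. The first is a form of Siegel's lemma; see \cite[Lemma 2.9.1]{BG}.
The second is the extrapolation step familiar from transcendence proofs.
The last two are consequences of Hadamard's three circles theorem.
We write $D(\zeta,r)$ for the closed disc with centre $\zeta$ and radius $r$.

\begin{lem}\label{lmsi}
Consider $m$ homogeneous linear equations in $n\geq\max\{1,2m\}$ unknowns, with integer coefficients
of absolute value at most $V$, where $V\geq 1$. They have a nonzero solution in integers of absolute value at most $nV$.
\end{lem}

\begin{lem}\label{lmin}
Let $K$ be a positive integer and let $\Phi$ be holomorphic on $D(0,25K)$, with $\abs{\Phi}\leq M$ there.
If $\abs{\Phi(k)}\leq\mu$ for $k=0,1,\ldots,K$, then
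$\abs{\Phi'}\leq e^{3K}\mu+8^{-K}M$ on $D(0,K)$.
\end{lem}

\begin{proof}
Put $Q(x)=\prod_{k=0}^K(x-k)$. For $\abs{x}\leq 2K$, Hermite's interpolation formula reads
\[
\Phi(x)=\sum_{k=0}^K\frac{\Phi(k)Q(x)}{(x-k)Q'(k)}
+\frac{1}{2\pi i}\int_{\abs{y}=25K}\frac{Q(x)\Phi(y)}{Q(y)(y-x)}\,dy.
\]
The absolute value of the sum is at most
\[
\mu(3K)^K\sum_{k=0}^K\frac{1}{k!(K-k)!}=\mu\frac{(6K)^K}{K!}\leq(6e)^K\mu\leq e^{3K}\mu.
\]
That of the last term is at most $(25/23)(3/24)^{K+1}M\leq 8^{-K}M$.
Cauchy's inequality on discs of radius $K$ completes the proof.
\end{proof}

\begin{lem}\label{lmch}
Let $\mathcal{C}$ be a path of length at most $\ell r$. Let $\psi$ be holomorphic, with $\abs{\psi}\leq 1$,
at all points within distance $4r$ of $\mathcal{C}$.
If $T>0$ and $\abs{\psi}\leq e^{-T}$ on the disc of radius $r$ about the initial point of $\mathcal{C}$, then
$\abs{\psi}\leq\exp(-2^{-\ell-1}T)$ on $D(\zeta,r)$ for every $\zeta\in\mathcal{C}$.
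\end{lem}

\begin{proof}
Suppose that $\zeta\in\mathcal{C}$ and $\abs{\psi}\leq e^{-T'}$ on $D(\zeta,r)$.
The three circles theorem gives $\abs{\psi}\leq e^{-T'/2}$ on $D(\zeta,2r)$,
and this disc contains $D(\zeta',r)$ whenever $\abs{\zeta'-\zeta}\leq r$.
Every point of $\mathcal{C}$ is reached in at most $\ell+1$ such steps.
\end{proof}

For $1\leq\beta<2$ we put
\[
\Sigma_\beta=\{\zeta\neq 0:\abs{\arg\zeta}<\beta\pi/2\}.
\]
We shall use the elementary fact that, for real $b>0$,
\begin{equation}\label{eqsec}
z\in b+\Sigma_\beta\qu\Longrightarrow\quad z\in\Sigma_\beta\ \text{ and }\ \abs{z}\geq b\sin(\beta\pi/2).
\end{equation}

\begin{lem}\label{lmse}
Let $1\leq\beta<2$, $0<\kappa<1$, $0<s\leq t/2$ and $T>0$.
Let $\psi$ be holomorphic, with $\abs{\psi}\leq 1$, on $\{\zeta\in\Sigma_\beta:\abs{\zeta}<4t\}$.
If $\abs{\psi}\leq e^{-T}$ on $D(t,\kappa t)$, then
\[
\abs{\psi}\leq\exp\left(-\frac{T(s/t)^{1/\beta}}{6\log(3/\kappa)}\right)\quad\text{on }D(s,s/2).
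\]
\end{lem}

\begin{proof}
The function $\psi_1(w)=\psi(t(1-w)^\beta)$ is holomorphic and bounded by $1$ for $\abs{w}<1$.
Since $\abs{(1-w)^\beta-1}\leq 3\abs{w}$ for $\abs{w}\leq 1/2$, we have $\abs{\psi_1}\leq e^{-T}$ on $D(0,\kappa/3)$.
By the three circles theorem,
\begin{equation}\label{eq3c}
\abs{\psi_1(w)}\leq\exp\left(-T\min\left\{1,\frac{\log(1/\abs{w})}{\log(3/\kappa)}\right\}\right)
\qquad(0<\abs{w}<1).
\end{equation}
Let $\zeta\in D(s,s/2)$ and $y=(\zeta/t)^{1/\beta}$. Then $\abs{\arg y}\leq\pi/6$ and
$\frac12(s/t)^{1/\beta}\leq\abs{y}<1$. Hence $w=1-y$ satisfies
$\abs{w}^2\leq 1-(\sqrt3-1)\abs{y}$, and therefore
$\log(1/\abs{w})\geq\abs{y}/3\geq(s/t)^{1/\beta}/6$.
As $\psi(\zeta)=\psi_1(w)$, the lemma follows from \eqref{eq3c}.
\end{proof}

\section{The separation of poles}\label{sep}

In this section we construct the set $J$ of Theorem \ref{th0}.
Implied constants depend only on $F$ and $\delta$, and $A$ is large.

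The poles of $f=F'/F$ are simple and their residues are nonzero integers.
By (ii) there is at least one pole. By (iii) each right half-plane contains only finitely many,
and by (i) they are symmetric about the real axis.
Let $\sigma$ be the largest real part of a pole of $f$. Among the poles with real part $\sigma$,
let $\rho=\sigma+i\gamma$ be the one with the largest imaginary part.
Then $\gamma\geq 0$, and if $\gamma=0$, then $\rho$ is the only pole with real part $\sigma$.

We fix $\eta\in(0,1)$ so small that every pole $\rho'\neq\rho$ of $f$ satisfies
\begin{equation}\label{eqeta}
\Re\rho'\leq\sigma-4\eta\qquad\text{or}\qquad
\frac{\gamma}{\alpha}-\frac{\Im\rho'}{\alpha'}\geq 2\eta\quad\text{for all }\alpha,\alpha'\in[1,1+\eta],
\end{equation}
the first alternative holding whenever $\Re\rho'<\sigma$.

Let $J_0$ be the set of pairs of integers $j=(a,h)$ with $A\leq a\leq(1+\eta)A$ and $A^3<h\leq 2A^3$.
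For $j\in J_0$ we put
\[
\alpha_j=\frac{a}{A},\qquad f_j(\zeta)=\alpha_jf(\alpha_j\zeta+h),\qquad
\zeta_j=\frac{\rho-h}{\alpha_j}.
\]
Thus $\zeta_j$ is a pole of $f_j$ whose residue is a nonzero integer, and no pole of $f_j$ has a larger real part.
Finally we put
\begin{equation}\label{eqDelta}
\Delta=A^{-(1-\delta)}\ \text{ if }\gamma=0,\qquad \Delta=A^{-(1-\delta)/2}\ \text{ if }\gamma>0.
\end{equation}

\begin{lem}\label{lmsep}
There is a set $J\subseteq J_0$ with $\abs{J}\gg A^{4-\delta}$ such that
$\abs{\zeta_j-\zeta_{j'}}\geq\Delta$ for any two distinct $j,j'\in J$.
\end{lem}

\begin{proof}
Join two distinct pairs $j=(a,h)$ and $j'=(a',h')$ of $J_0$ by an edge if $\abs{\zeta_j-\zeta_{j'}}<\Delta$.
For such an edge, the real parts give
\begin{equation}\label{eqedge}
\abs{h'-\sigma-(h-\sigma)\frac{a'}{a}}<2\Delta.
\end{equation}
In particular $a\neq a'$, say $a'=a+k$ with $k\geq 1$, and $h'$ is determined by $a$, $k$ and $h$.
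If $\gamma=0$, we have $k\leq A$. If $\gamma>0$, the imaginary parts give
$\gamma\abs{A/a-A/a'}<\Delta$, whence $k\leq 4A\Delta/\gamma$.
In either case $k\leq L$ for a number $L\leq A$ satisfying $L\Delta\ll A^\delta$.

Fix $a$ and $k$, and put $d=\gcd(a,k)$. As $h$ runs over $a/d$ consecutive integers,
$ha'/a$ runs modulo $1$ over the multiples of $d/a$.
So the number of $h$ for which \eqref{eqedge} has a solution $h'$ is at most
\[
\left(\frac{A^3d}{a}+1\right)\left(\frac{4\Delta a}{d}+1\right)\ll A^3\Delta+A^2d.
\]
Since $\sum_{a\leq 2A}\gcd(a,k)\leq 2A\sum_{d\mid k}1$ and $A\Delta\geq A^\delta$, the number $E$ of edges satisfies
\[
E\ll A^4L\Delta+A^3L\log A\ll A^4L\Delta\ll A^{4+\delta}.
\]
By Tur\'an's theorem there is an independent set with at least $\abs{J_0}^2/(\abs{J_0}+2E)$ vertices.
As $\abs{J_0}\asymp A^4$, we may take this set for $J$.
\end{proof}

\section{The main estimate - proof of Theorem \ref{th0}}\label{main}

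We keep the notation of Section \ref{sep} and take $J$ from Lemma \ref{lmsep}.
Implied constants may now depend on $\lambda$ too, but not on $A$ or the integers $g_j$.
Suppose that \eqref{eq0} fails. Writing $\zeta=Ax$, we see that
\[
\Psi(\zeta)=\sum_{j\in J^*}g_jf_j(\zeta),\qquad\text{where }J^*=\{j\in J:g_j\neq 0\},
\]
satisfies
\begin{equation}\label{eqsm0}
\abs{\Psi}\leq e^{-T_0}\ \text{ on }D(0,A^3/200),\qquad T_0=A^{2-\delta/5}.
\end{equation}

Choose $j^*\in J^*$ with $\Re\zeta_{j^*}$ as large as possible, and write $\zeta^*=\zeta_{j^*}$ and $\xi=\Re\zeta^*$.
Let $\Pi$ be the set of all poles of the functions $f_j$, $j\in J^*$.
Every point of $\Pi$ has real part at most $\xi$.
By \eqref{eqeta}, for $j\in J^*$ every pole of $f_j$ other than $\zeta_j$ is at distance at least $2\eta$ from $\zeta^*$.
Together with Lemma \ref{lmsep}, this gives two facts.
\begin{enumerate}
\item[(a)] The open disc of radius $\Delta$ about $\zeta^*$ contains no other point of $\Pi$,
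and only the term with $j=j^*$ has a pole at $\zeta^*$. Hence the residue of $\Psi$ at $\zeta^*$ is a nonzero integer.
\item[(b)] If $\gamma=0$, then $\zeta^*=\xi$, and every point of $\Pi$ with real part greater than $\xi-2\eta$ is real.
\end{enumerate}

We next bound $\Psi$. Put $\beta=2-\delta/4$ and $\vartheta=\beta\pi/2$, take $R$ from (iii),
and fix $v\geq 1$ with $(\sigma+v)\sin\vartheta\geq R$.
Let $\Omega$ be the set of those $\zeta$ with $\abs{\zeta}\leq 15A^3$ which satisfy at least one of the conditions
\begin{gather}
\zeta\in\xi+v+\Sigma_\beta,\label{eqom1}\\
\Re\zeta\geq\xi-\eta\quad\text{and}\quad\operatorname{dist}(\zeta,\Pi)\geq A^{-2}.\label{eqom2}
\end{gather}
Let $\zeta\in\Omega$ and $j=(a,h)\in J^*$, and put
\[
z=\alpha_j\zeta+h=\sigma+\alpha_j(\zeta-\Re\zeta_j),
\]
so that $\abs{z}\leq 32A^3$.
Under \eqref{eqom1} we have $z\in b+\Sigma_\beta$ for some $b\geq\sigma+v$, and so
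$\abs{f(z)}\leq\abs{z}^R$ by \eqref{eqsec} and (iii).
Under \eqref{eqom2} the point $z$ lies in the half-plane $\Re z\geq\sigma-2$, at distance at least $A^{-2}$
from the poles of $f$. All but a bounded part of this half-plane is covered by (iii), and the poles of $f$ are simple.
Hence $\abs{f(z)}\ll\abs{z}^R+A^2$.
It follows that, for some $C=C_4(F,\delta,\lambda)$, the function
$\psi=A^{-C}\Psi$ is holomorphic at every point of $\Omega$ and satisfies $\abs{\psi}\leq 1$ there.

Now we carry \eqref{eqsm0} to a circle around $\zeta^*$ in four steps. Put $s=\Delta/4$.

First, the number $t=-\xi-v$ lies between $A^3/3$ and $3A^3$.
By \eqref{eqsm0} and \eqref{eqom1}, Lemma \ref{lmse} applies to $\zeta\mapsto\psi(\xi+v+\zeta)$
with $\kappa=1/600$ and with $1$ in place of $s$. It gives
\[
\abs{\psi}\leq e^{-T_1}\ \text{ on }D(\xi+v+1,1/2),\qquad T_1\gg T_0A^{-3/\beta}.
\]

Secondly, the segment from $\xi+v+1$ to $\zeta^*+s+\eta/4$ has bounded length.
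Every point within distance $\eta/8$ of it has real part at least $\xi+\eta/8$, and so satisfies \eqref{eqom2}.
Lemma \ref{lmch} with $r=\eta/32$ gives
\[
\abs{\psi}\leq e^{-T_2}\ \text{ on }D(\zeta^*+s+\eta/4,\eta/32),\qquad T_2\gg T_1.
\]

Thirdly, let $\beta'=\beta$ if $\gamma=0$ and $\beta'=1$ if $\gamma>0$.
We claim that $\zeta^*+s+\zeta$ satisfies \eqref{eqom2} whenever $\zeta\in\Sigma_{\beta'}$ and $\abs{\zeta}<\eta$.
If $\gamma>0$, the real part of this point exceeds $\xi+s$.
If $\gamma=0$, its real part exceeds $\xi-\eta$, and by (b) and \eqref{eqsec} its distance from $\Pi$
is at least $\min\{\eta,s\sin\vartheta\}\geq A^{-2}$. This proves the claim.
Lemma \ref{lmse}, applied to $\zeta\mapsto\psi(\zeta^*+s+\zeta)$ with $t=\eta/4$, $\kappa=1/8$
and $\beta'$ in place of $\beta$, gives
\[
\abs{\psi}\leq e^{-T_3}\ \text{ on }D(\zeta^*+2s,s/2),\qquad
T_3\gg T_2\Delta^{1/\beta'}\geq T_2A^{-(1-\delta)/\beta}.
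\]
The last inequality holds in both cases of \eqref{eqDelta}, because $\beta<2$.

Finally, by (a) every point of the annulus $s\leq\abs{\zeta-\zeta^*}\leq 3s$ satisfies \eqref{eqom2}.
Lemma \ref{lmch} with $r=s/4$ shows that $\abs{\psi}\leq e^{-T_4}$ on the whole circle $\abs{\zeta-\zeta^*}=2s$, where
\[
T_4\gg T_3\gg T_0A^{-(4-\delta)/\beta}\geq A^{2-\delta/5}A^{-(2-\delta/4)}=A^{\delta/20}.
\]
Integrating $\Psi$ over this circle and using (a), we obtain $1\leq 2sA^Ce^{-T_4}$.
This is false for large $A$, and Theorem \ref{th0} is proved.

\section{Proof of Theorem \ref{th13}}\label{Pr13}

We may assume that $\varepsilon<1$. Put $\delta=\varepsilon$,
\[
A=\floor{(N/3)^{1/3}},\qquad K=\floor{A^2/100}.
\]
By hypothesis there is a constant $c>0$ such that $\abs{v_p(u_n)}\leq n^c$ for all primes $p$ and all $n\geq 2$,
where $v_p$ is the $p$-adic valuation.
Let $J$ be given by Theorem \ref{th0} with $\lambda=5+4c$.
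For $(a,h)\in J$ and $0\leq x\leq K$ we have
\begin{equation}\label{eqrange}
A^3<ax+h\leq 3A^3\leq N.
\end{equation}

Let $r$ be the rank of $u_1,\ldots,u_N$. It is enough to prove that
\begin{equation}\label{eqgoal}
2r(K+1)>\abs{J},
\end{equation}
since then $r\gg A^{2-\delta}\gg N^{2/3-\varepsilon/3}$. Suppose that \eqref{eqgoal} is false.

The matrix $(v_p(u_n))$, with a row for each prime $p$ and a column for each $n\leq N$, has rank $r$.
Choose $r$ primes whose rows span the row space, and consider for each of them the equations
\[
\sum_{(a,h)\in J}g_{a,h}\,v_p(u_{ax+h})=0\qquad(x=0,1,\ldots,K).
\]
By Lemma \ref{lmsi}, these $r(K+1)$ equations have a nonzero integer solution with
$\abs{g_{a,h}}\leq 2A^4(3A^3)^c\leq A^\lambda$.
The same equations then hold for every prime. As the $u_n$ are positive,
\eqref{eqrel} holds for $x=0,1,\ldots,K$.

By (i) and (iii), $\log F$ has a holomorphic branch on some right half-plane which is real on the real axis.
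This branch has at most polynomial growth. If $\abs{x}\leq 25K$ and $(a,h)\in J$, then
$\Re(ax+h)\geq A^3/2$ and $\abs{ax+h}\leq 3A^3$. Hence
\[
\Phi(x)=\sum_{(a,h)\in J}g_{a,h}\log F(ax+h)
\]
is holomorphic on $D(0,25K)$, and $\abs{\Phi}\leq A^{O(1)}$ there.
By \eqref{eqapp}, \eqref{eqrel} and \eqref{eqrange},
\[
\abs{\Phi(x)}\leq A^{O(1)}e^{-A^2}\qquad(x=0,1,\ldots,K).
\]
Lemma \ref{lmin} now gives, for large $A$,
\[
\max_{\abs{x}\leq K}\abs{\Phi'(x)}\leq A^{O(1)}\left(e^{3K-A^2}+8^{-K}\right)\leq e^{-K}.
\]
But $\Phi'$ is the sum in \eqref{eq0} and $K\geq A^2/200$.
This contradicts Theorem \ref{th0} and proves Theorem \ref{th13}.

We also give the sequence announced in Remark \ref{rem14}.
For large $n$, start from the greatest power of $2$ not exceeding $F(n)$.
For $k=1,2,\ldots,\lceil 2n^{2/3}\rceil$ in turn, multiply the current number by $1+2^{-k}$
if the product does not exceed $F(n)$. Let $u_n$ be the result, and put $u_n=1$ for the remaining small $n$.
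Since $1+2^{-(k-1)}\leq(1+2^{-k})^2$, the ratio of $F(n)$ to the current number lies in $[1,1+2^{-k})$ after step $k$.
Thus \eqref{eqapp} holds. The condition on numerators and denominators holds because
$\abs{\log F(n)}\leq n^{O(1)}$. By construction, $u_1,\ldots,u_N$ lie in a group with at most $2N^{2/3}+2$ generators.

\section{Proof of Theorem \ref{th11}}\label{Pr11}

The saddle point method for the Bell numbers is classical; see Moser and Wyman \cite{MW} and de Bruijn \cite[Chapter 6]{dB}.
We need it for a complex index in sectors of opening close to $2\pi$, and so we give the details.
All logarithms and powers in this section have their principal values.

Let $\mathcal{H}$ be the boundary of the half-strip $\Re s\geq 1$, $\abs{\Im s}\leq\pi$,
traversed from $+\infty-\pi i$ to $+\infty+\pi i$. We put
\begin{equation}\label{eqG}
G(z)=\frac{1}{2\pi i}\int_{\mathcal{H}}\exp(e^s)s^{-z}\,ds,\qquad F(z)=e^{-1}\Gamma(z)G(z).
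\end{equation}
The function $G$ is entire and real on the real axis. For $z=0$ the two rays cancel, and therefore
\begin{equation}\label{eqG0}
G(0)=\frac{1}{2\pi}\int_{-\pi}^{\pi}\exp(e^{1+iy})\,dy=1.
\end{equation}

If $\abs{\arg z}<\pi$ and $\abs{z}$ is large, the map $w\mapsto\log z-\log w$ is a contraction of
the disc $D(\log z-\log\log z,1)$. Let $w=w(z)$ be its fixed point and put $U=e^w$.
Then $z=Uw$. As $z\to\infty$, we have $\Re w\sim\abs{w}\sim\log\abs{z}$ and $\Im w=\arg z+o(1)$.

\begin{lem}\label{lmsad}
Let $0<\vartheta<\pi$. As $z\to\infty$ with $\abs{\arg z}\leq\vartheta$,
\[
\abs{G(z)}\sim\frac{\abs{e^Uw^{-z}}}{\sqrt{2\pi\abs{U}}}.
\]
\end{lem}

\begin{proof}
By compactness and symmetry, it suffices to consider a sequence of points $z\to\infty$
whose arguments tend to a limit $\varphi\in[0,\pi)$. Put $\chi(\tau)=e^{i\varphi}(e^\tau-1-\tau)$.
In the coordinates $\tau=x+i(y-\varphi)$ we have $\Re\chi(\tau)=H(x,y)$, where
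\begin{gather*}
H(x,y)=e^x\cos y-(1+x)\cos\varphi+(y-\varphi)\sin\varphi,\\
H_x=e^x\cos y-\cos\varphi,\qquad H_y=\sin\varphi-e^x\sin y.
\end{gather*}
We first construct a polygonal path $\mathcal{C}$, depending only on $\varphi$, with three properties:
\begin{itemize}
\item it comes from $x=+\infty$ along a line $y=y_-\in[-\pi,-\pi/2)$ and returns along a line $y=y_+\in(\pi/2,\pi]$;
\item it passes straight through $\tau=0$ in a direction $e^{i\theta}$ with $\cos(\varphi+2\theta)<0$;
\item $H<0$ at every point of it other than $\tau=0$.
\end{itemize}
We describe $\mathcal{C}$ by its vertices $(x,y)$. Note that $H(0,\varphi)=0$.

If $\varphi<\pi/2$, we take the vertices $(0,-\pi)$ and $(0,\pi-\varphi)$, so that $\theta=\pi/2$.
On the vertical segment, $H_y>0$ for $-\pi<y<\varphi$ and $H_y<0$ for $\varphi<y<\pi-\varphi$.
On both rays $H_x<0$.

If $\varphi>\pi/2$, we choose $x_0<0$ with $e^{x_0}<\sin\varphi$ and take the vertices
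$(x_0,-\varphi)$ and $(x_0,\varphi)$, so that $\theta=0$.
Here $H(x,-\varphi)<H(x,\varphi)=(e^x-1-x)\cos\varphi$, and $H_y>0$ on the vertical segment.

If $\varphi=\pi/2$, we take the vertices $(-b,-\pi)$, $(-b,\pi/2-b)$ and $(b,\pi/2+b)$
with a small $b>0$, so that $\theta=\pi/4$.
On the diagonal segment $H=x-e^x\sin x=-x^2+O(\abs{x}^3)$.
On the vertical segment $H_y>0$, and on both rays $H_x<0$.

In each case the three properties follow. For large $z$ in our sequence, the path $w+\mathcal{C}$
lies in $\Re s>0$ and its rays have imaginary parts $y_\pm+o(1)$.
The integrand in \eqref{eqG} decays doubly exponentially between each of these rays and the corresponding ray of $\mathcal{H}$.
So we may replace $\mathcal{H}$ by $w+\mathcal{C}$, and we obtain
\begin{equation}\label{eqG1}
G(z)=\frac{e^Uw^{-z}}{2\pi i}\int_{\mathcal{C}}\exp\bigl(\abs{U}\chi_w(\tau)\bigr)\,d\tau,
\end{equation}
where
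\[
\chi_w(\tau)=e^{i\Im w}\left(e^\tau-1-w\log\left(1+\frac{\tau}{w}\right)\right).
\]

We claim that $\Re\chi_w(\tau)\leq-c\abs{\tau}^2$ on $\mathcal{C}$ for all large $z$ in the sequence, with a fixed $c>0$.
Indeed, for $\tau\in\mathcal{C}$ we have
\[
\abs{w\log\left(1+\frac{\tau}{w}\right)}=\abs{\int_0^1\frac{\tau w}{w+t\tau}\,dt}\leq 2\abs{\tau}.
\]
On the rays, $\Re(e^{i\Im w}e^\tau)=e^x\cos(y_\pm+o(1))$ with $\cos y_\pm<0$.
This proves the claim outside a fixed bounded part of $\mathcal{C}$.
On that part, $\chi_w(\tau)/\tau^2$ tends uniformly to $\chi(\tau)/\tau^2$, and
$\Re\chi(\tau)/\abs{\tau}^2$ has a negative upper bound by the second and third properties of $\mathcal{C}$.
The claim follows.

Substituting $\tau=e^{i\theta}t/\sqrt{\abs{U}}$ near $\tau=0$, we find by dominated convergence that
\[
\sqrt{\abs{U}}\int_{\mathcal{C}}\exp\bigl(\abs{U}\chi_w(\tau)\bigr)\,d\tau
\longrightarrow e^{i\theta}\int_{-\infty}^{\infty}\exp\left(\tfrac12e^{i(\varphi+2\theta)}t^2\right)dt.
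\]
The limit has absolute value $\sqrt{2\pi}$, and \eqref{eqG1} gives the lemma.
\end{proof}

\begin{lem}\label{lmbell}
As $n\to\infty$ through the integers,
\[
B_{n-1}=F(n)\left(1+O\left(\exp\left(-\frac{n}{\log^2n}\right)\right)\right).
\]
\end{lem}

\begin{proof}
For $z=n$ the number $w$ is real, with $1<w<\log n$ and $U=n/w$.
The function $\exp(e^s)$ is bounded by $e^U$ in the half-plane $\Re s\leq w$.
Hence \eqref{eqegf} and Cauchy's formula give
\[
\frac{eB_{n-1}}{\Gamma(n)}=\frac{1}{2\pi i}\int_{w-i\infty}^{w+i\infty}\exp(e^s)s^{-n}\,ds.
\]
In \eqref{eqG} we may move the vertical side of $\mathcal{H}$ to the line $\Re s=w$.
The two paths then share the segment from $w-\pi i$ to $w+\pi i$, and therefore
\begin{align*}
\abs{\frac{eB_{n-1}}{\Gamma(n)}-G(n)}
&\leq w^{-n}\int_w^\infty\exp(-e^x)\,dx+e^U\int_\pi^\infty(w^2+y^2)^{-n/2}\,dy\\
&\leq e^Uw^{-n}\left(e^{-U}+w^2\left(1+\frac{\pi^2}{w^2}\right)^{-(n-2)/2}\right).
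\end{align*}
The last bracket is $O(\exp(-2n/\log^2n))$, while $\abs{G(n)}\gg e^Uw^{-n}n^{-1/2}$ by Lemma \ref{lmsad}.
This proves the lemma.
\end{proof}

It remains to check that $F$ is admissible. By \eqref{eqG0} it has a pole at $0$, which is (ii).
Let $\vartheta<\vartheta'<\pi$. By Lemma \ref{lmsad}, for large $\abs{z}$ with $\abs{\arg z}\leq\vartheta'$
we have $G(z)\neq 0$ and $\log\abs{G(z)}=O(\abs{z}^2)$.
The gradient estimate for the harmonic function $\log\abs{G}$ on discs of radius $1$ then gives
$G'(z)/G(z)=O(\abs{z}^2)$ for large $\abs{z}$ with $\abs{\arg z}\leq\vartheta$.
In the same region $\Gamma$ has no zero or pole and $\Gamma'(z)/\Gamma(z)=O(\log\abs{z})$. Thus (iii) holds.
Finally, $F(x)$ is real and nonzero for large real $x$, and it is positive at large integers by Lemma \ref{lmbell}.
Thus (i) holds.

Since $B_{n-1}\leq n^n$, Lemma \ref{lmbell} shows that Theorem \ref{th13} applies to $u_n=B_{n-1}$.
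As $B_0=1$, Theorem \ref{th11} follows.

\section{Concluding remarks}

Our proof uses about $N^{4/3}$ progressions of about $N^{2/3}$ terms each.
In general, there are only about $N^2/K$ progressions of length $K$ in $[1,N]$,
while the method of Section \ref{main} can separate about $K^2$ of them by means of $K$ zeros.
Since each zero costs as many linear conditions as the rank, the method gives at best
$\min\{K,N^2/K^2\}$, which is largest for $K=N^{2/3}$.

By Remark \ref{rem14}, a larger exponent for the Bell numbers would require more than \eqref{eqapp}.
Lemma \ref{lmbell} provides a much closer approximation, but we have not been able to make use of it.
Whether $B_1,\ldots,B_N$ have rank $N^{1-o(1)}$ remains open.

\begin{thebibliography}{99}
\bibitem{BG}
E. Bombieri and W. Gubler, Heights in Diophantine geometry, Cambridge University Press, Cambridge, 2006.
\bibitem{BEK}
P. Borwein, T. Erd\'elyi and G. K\'os, Littlewood-type problems on $[0,1]$, Proc. London Math. Soc. (3) \textbf{79} (1999), 22--46.
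\bibitem{dB}
N. G. de Bruijn, Asymptotic methods in analysis, North-Holland, Amsterdam, 1958.
\bibitem{Kla}
M. Klazar, Bell numbers, their relatives, and algebraic differential equations, J. Combin. Theory Ser. A \textbf{102} (2003), 63--87.
\bibitem{Lay}
J. W. Layman, Maximum zero strings of Bell numbers modulo primes, J. Combin. Theory Ser. A \textbf{40} (1985), 161--168.
\bibitem{Luc}
F. Luca, Prime divisors of binary holonomic sequences, Adv. in Appl. Math. \textbf{40} (2008), 168--179.
\bibitem{MW}
L. Moser and M. Wyman, An asymptotic formula for the Bell numbers, Trans. Roy. Soc. Canada Sect. III \textbf{49} (1955), 49--54.
\bibitem{SW}
A. Schinzel and E. Wirsing, Multiplicative properties of the partition function, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 297--303.
\bibitem{Shp}
I. E. Shparlinski, On the distribution of values of recurring sequences and the Bell numbers in finite fields, European J. Combin. \textbf{12} (1991), 81--87.
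\bibitem{Wil}
G. T. Williams, Numbers generated by the function $e^{e^x-1}$, Amer. Math. Monthly \textbf{52} (1945), 323--327.
\bibitem{Ymd}
T. Yamada, On finiteness of odd superperfect numbers, J. Th\'eor. Nombres Bordeaux \textbf{32} (2020), 259--274.
\end{thebibliography}
\end{document}
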